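\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\II{\mathcal{I}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Riemann's inequality for rank two sheaves on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Hartshorne's conjecture on the first section of a rank two bundle on $\P^3$ in arbitrary characteristic. It follows from a stronger statement: every rank two bundle with $c_1\geq -4$ satisfies $h^0\geq\chi$. We obtain this inequality, and its version for reflexive sheaves, also on the quadric and on abelian threefolds of Picard rank one. Up to an additive constant it holds on every smooth projective threefold of Picard rank one. As an application, Hartshorne's bound for the speciality of space curves extends to positive characteristic.
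\end{abstract}

\maketitle

\section{Introduction}

One of the basic results on rank two sheaves in projective space is the following (\cite[Theorem 0.1]{Har82}).

\begin{thm}[Hartshorne]\label{thm:hartshorne}
Let $E$ be a rank two reflexive sheaf on $\P^3$ over an algebraically closed field of characteristic zero, with $c_2\geq0$. Let $t$ be an integer, and assume either
\begin{itemize}
\item $c_1=0$ and $t>\sqrt{3c_2+1}-2$, or
\item $c_1=-1$ and $t>\sqrt{3c_2+\frac14}-\frac32$.
\end{itemize}
Then $H^0(E(t))\neq0$.
\end{thm}

Hartshorne had conjectured this bound for vector bundles in \cite[Section 8]{Har78}. For a bundle, the inequality on $t$ says that $t$ exceeds the largest root of the Hilbert polynomial. The difficulty is that a positive Euler characteristic could come from $H^2$ instead of $H^0$. Theorem \ref{thm:hartshorne} is a main tool in the classification of space curves (\cite{Har87}), where it continues to be used with the restriction on the characteristic (see for example \cite{MS20}). Rank two sheaves in positive characteristic are studied in \cite{Ein80}, and their cohomology on other threefolds in \cite{Ver05,BVV10}. To our knowledge, however, the conjecture has remained open in positive characteristic, and no analogue with the optimal constant $3$ is known on a general threefold.

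This article settles both questions. It does so by showing that the Euler characteristic bounds the number of sections from below, as it does for line bundles on a curve.

\subsubsection*{The main theorem}

Let $X$ be a smooth projective threefold over an algebraically closed field of any characteristic. We assume that $X$ has Picard rank one, so that numerical divisor classes are totally ordered. For a rank two reflexive sheaf $E$ we set
\[
\chi_0(E):=\chi(E)-\frac{c_3(E)}{2}.
\]
This number depends only on $c_1(E)$ and $c_2(E)$, and it equals $\chi(E)$ when $E$ is locally free.

\begin{thm}[See Theorems \ref{thm:sharp} and \ref{thm:general}]\label{thm:main}
There is a constant $C$, depending only on $X$, such that every rank two reflexive sheaf $E$ with $c_1(E)\geq K_X$ satisfies
\[
h^0(E)\geq\chi_0(E)-C.
\]
If $X$ is $\P^3$, a smooth quadric, or an abelian threefold, then one can take $C=0$.
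\end{thm}

There is no stability hypothesis. We have not found this inequality in the literature even for $\P^3$ in characteristic zero. In that case it is sharp, because general instanton bundles have natural cohomology (\cite{HH82}). It fails in rank three and in higher Picard rank (Section \ref{subsec:examples}). For general $X$ we do not compute $C$.

\begin{cor}[See Corollaries \ref{cor:hartshorne} and \ref{cor:general}]
Theorem \ref{thm:hartshorne} holds in every characteristic. On any $X$ as above, $\chi_0(E)>0$ implies $H^0(E)\neq0$ as soon as $c_1(E)$ exceeds a bound depending only on $X$.
\end{cor}

\subsubsection*{Space curves}

The Serre correspondence turns these results into statements about curves. In characteristic zero the following is due to Hartshorne (\cite{Har87}).

\begin{thm}[See Section \ref{subsec:curves}]\label{thm:curves}
Let $Y\subset\P^3$ be an integral curve of degree $d$ and arithmetic genus $g$, in any characteristic. Let $k,f$ be integers with $k-1\leq f\leq 2k-5$. Assume $H^0(\II_Y(k-1))=0$ and $H^1(\OO_Y(f))\neq0$. Then
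\[
3d\geq k^2-kf+f^2-2k+7f+12.
\]
If moreover $f\leq 2k-6$ and $3d<k^2-kf+f^2+6f+14$, then
\[
g\leq d(k-1)+1-\binom{k+2}{3}+\binom{f-k+4}{3}.
\]
\end{thm}

\subsubsection*{Strategy of the proof}

If $h^0(E)<\chi_0(E)$, then $H^2(E)\neq0$, and Serre duality provides a non-split extension
\[
0\to\omega_X\to V\to E\to0.
\]
On $\P^3$ the argument then has three steps.
\begin{enumerate}[(i)]
\item The condition $\chi_0(E)>0$ forces $V$ to violate the Bogomolov inequality. Its maximal destabilizing subsheaf embeds into $E$.
\item Either this subsheaf already yields enough sections, or the extension class is annihilated by the equation of a surface of small degree.
\item An elementary modification along such a surface gives a reflexive subsheaf $F\subset E$ with smaller $c_1$ and with $\chi_0(F)\geq\chi_0(E)$. We conclude by induction.
\end{enumerate}
On a general threefold step (i) narrowly fails. We then use two extension classes at once, and show that $h^2(E)$ is bounded whenever the induction cannot be continued.

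Applying the Bogomolov inequality to an extension is Reider's method (\cite{Rei88}). The modification in (iii) is Hartshorne's reduction step (\cite{Har80,Har82}). Macr\`i and Schmidt \cite{MS20} bound Chern characters by induction along destabilizing subobjects in tilt stability, and show that for ideal sheaves of curves the subobjects at sufficiently large walls have rank at most two. Lemma \ref{lem:destabilize} is a counterpart of their rank bound which uses only slope stability.

\subsubsection*{Notation}

\begin{center}
\begin{tabular}{rl}
$X$ & smooth projective threefold of Picard rank one over an algebraically closed field\\
$H$ & ample generator of the group of divisors modulo numerical equivalence\\
$\deg L$ & the integer $m$ with $c_1(L)\equiv mH$, for a line bundle $L$\\
$\omega$, $\kappa$ & the canonical bundle of $X$ and its degree\\
$\sigma$ & the number $(2c_2(X)-K_X^2)\cdot H/(12H^3)$
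\end{tabular}
\end{center}

\section{Background on rank two sheaves}

\subsection{Stability}

For a coherent sheaf $G$ we write $r(G)$ for its rank, and
\[
c(G)=\frac{H^2\cdot\ch_1(G)}{H^3},\qquad d(G)=\frac{H\cdot\ch_2(G)}{H^3},\qquad \mu(G)=\frac{c(G)}{r(G)},\qquad \Delta(G)=c(G)^2-2r(G)d(G).
\]
Semistability always refers to the slope $\mu$. The discriminant $\Delta$ does not change when $\ch$ is replaced by $e^{-\beta H}\ch$ for a real number $\beta$. We refer to this replacement as \emph{twisting by $-\beta$}.

\begin{thm}[Bogomolov \cite{Bog78}, Langer {\cite[Theorem 3.2]{Lan04}}]\label{thm:bogomolov}
There is a constant $\gamma\geq0$, depending only on $X$, such that $\Delta(G)\geq-\gamma$ for every semistable torsion-free sheaf $G$ of rank at most four. If the characteristic is zero, or if $T_X$ is globally generated, one can take $\gamma=0$.
\end{thm}

\subsection{Riemann--Roch}

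The Todd class of $X$ is $e^{-K_X/2}\bigl(1+\frac{1}{24}(2c_2(X)-K_X^2)\bigr)$. Hence a line bundle $M$ satisfies
\[
\chi(M)=P\left(\deg M-\frac\kappa2\right),\qquad\text{where } P(a):=\frac{H^3}{6}\,(a^3+3\sigma a).
\]
By Fujita's vanishing theorem (\cite{Fuj83}), all line bundles of sufficiently large degree have no higher cohomology. It follows that $\chi(M)-h^0(M)$ is bounded above independently of $M$. It also follows, after adding a fixed effective divisor of large degree, that $h^0(M)$ is bounded in terms of $\deg M$.

Let $E$ be a rank two reflexive sheaf. Its Chern character is
\[
\ch(E)=e^{c_1/2}\left(2-\Bigl(c_2-\frac{c_1^2}{4}\Bigr)+\frac{c_3}{2}\right).
\]
Comparing the derived dual of $E$ with $E^\vee\cong E\otimes\det(E)^{-1}$ shows that $c_3(E)$ is the length of $\mathcal{E}xt^1(E,\OO_X)$, as in \cite[Proposition 2.6]{Har80}. Thus $c_3(E)\geq0$, and
\begin{equation}\label{eq:h2}
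\chi_0(E)\leq h^0(E)+h^2(E)=h^0(E)+\dim\Ext^1(E,\omega).
\end{equation}
We attach to $E$ the numbers
\[
\mu=\mu(E),\qquad n=\frac{\Delta(E)}{4},\qquad u=\mu-\frac\kappa2,\qquad T=\mu-\kappa,\qquad z=\frac{u^2}{3}+\sigma-n,
\]
and write $n(F)$, $u(F)$, $z(F)$ for those of another sheaf $F$. Note that $2u\in\Z$, and that $c_1(E)\geq K_X$ means $u\geq0$. The Hirzebruch--Riemann--Roch Theorem gives
\begin{equation}\label{eq:RR}
\chi_0(E)=H^3\,uz.
\end{equation}

A saturated rank one subsheaf $M\subset E$ is reflexive, hence invertible. It fits into a sequence
\begin{equation}\label{eq:line}
0\to M\to E\to\II_Z\otimes N\to0,
\end{equation}
where $N$ is a line bundle and $\dim Z\leq1$. In this situation we always use the notation
\[
x=\mu-\deg M,\qquad a=u-x,\qquad b=u+x,\qquad \delta=\frac{H\cdot Z}{H^3}\geq0.
\]
Then $\chi(M)=P(a)$, $\chi(N)=P(b)$, and $n=\delta-x^2$. Therefore
\begin{equation}\label{eq:lineRR}
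\chi_0(E)=P(a)+P(b)-H^3u\delta,\qquad 3z=a^2-ab+b^2+3\sigma-3\delta.
\end{equation}

\section{Extensions and unstable surfaces}

Throughout this section $E$ is a rank two reflexive sheaf. Let $L$ and $A$ be line bundles, and let $e\in\Ext^1(E,L)$. A section $g\in H^0(A)$ defines a class $ge\in\Ext^1(E,L\otimes A)$. If $g\neq0$ and $ge=0$, we say that $e$ is \emph{killed in degree $\deg A$}. A non-zero section of a line bundle of degree zero vanishes nowhere, so a non-zero class can only be killed in positive degree.

\subsection{The reduction step}

\begin{defn}
A real number $s$ is \emph{admissible} for $E$ if
\[
s\leq 2u,\qquad s\leq u-\frac{3\kappa}{4},\qquad 2(2u-s)\left(u-\frac{3\kappa}{4}-s\right)\geq3z.
\]
\end{defn}

Any number smaller than an admissible number is admissible.

\begin{lem}\label{lem:reduction}
Assume that a non-zero class $e\in\Ext^1(E,\omega)$ is killed in degree at most $s_0$. Then there are an integer $s$ with $1\leq s\leq s_0$ and a rank two reflexive subsheaf $F\subset E$ such that
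\[
u(F)=u-\frac s2,\qquad z(F)\geq z+\frac{2s}{3}\left(u-\frac{3\kappa}{4}-s\right).
\]
If $s_0$ is admissible, then $u(F)\geq0$ and $\chi_0(F)\geq\chi_0(E)$.
\end{lem}

\begin{proof}
Choose a section of minimal degree $s$ which kills $e$, and let $\Sigma$ be its divisor. By the sequence
\[
0\to\omega\to\omega(\Sigma)\to\omega_\Sigma\to0,
\]
the class $e$ is the coboundary of a map $\varphi\colon E\to\omega_\Sigma$. Suppose that $\varphi$ is not surjective at the generic point of a prime divisor $\Sigma_0\subset\Sigma$. Then it factors through $\omega(\Sigma-\Sigma_0)/\omega$, so that the equation of $\Sigma-\Sigma_0$ kills $e$. This contradicts minimality. Hence the cokernel $Q$ of $\varphi$ has dimension at most one, and $d(Q)\geq0$.

Let $F=\ker\varphi$. It is reflexive, since $E/F\subset\omega_\Sigma$ is pure of dimension two. After twisting by $-\mu$, the triple $(r,c,d)$ is $(2,0,-n)$ for $E$ and $(0,s,-sT+s^2/2)$ for $\omega_\Sigma$. Therefore
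\[
n(F)=n-sT+\frac{3s^2}{4}-d(Q).
\]
Substituting $T=u-\kappa/2$ gives the inequality for $z(F)$. If $s_0$ is admissible, then so is $s$. In that case $u(F)\geq0$, and
\[
u(F)z(F)-uz\geq\frac s6\left(2(2u-s)\Bigl(u-\frac{3\kappa}{4}-s\Bigr)-3z\right)\geq0.
\]
We conclude by \eqref{eq:RR}.
\end{proof}

\subsection{Finding a surface}

\begin{lem}\label{lem:determinant}
Let $F\subset E$ be a rank two subsheaf, and assume that $e\in\Ext^1(E,L)$ restricts to zero on $F$. Then $e$ is killed in degree $2(\mu-\mu(F))$.
\end{lem}

\begin{proof}
Let $0\to L\to V\to E\to0$ represent $e$. The inclusion of $F$ lifts to $V$. Since $V$ is reflexive, the lift extends to $F^{\vee\vee}\subset E$. Let $g$ be the determinant of $F^{\vee\vee}\to E$, a section of a line bundle $A$ of degree $2(\mu-\mu(F))$. By Cramer's rule, $g\colon E\otimes A^{-1}\to E$ factors through $F^{\vee\vee}$ outside a set of codimension two, hence everywhere. Thus it lifts to $V$, which means $ge=0$.
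\end{proof}

If $E$ is semistable and $T>0$, we set
\[
q:=\frac{n+2\gamma}{T}.
\]
Theorem \ref{thm:bogomolov} shows $q\geq0$.

\begin{lem}\label{lem:destabilize}
Assume that $E$ is semistable and $T>0$. Let $0\to\omega^{\oplus k}\to V\to E\to0$ be an extension with $k\in\{1,2\}$, and let $F$ be the first step of the Harder--Narasimhan filtration of $V$. Then $F$ is reflexive and
\[
\frac{\rk(F\cap\omega^{\oplus k})}{\rk F}\,T\leq\mu-\mu(F)\leq q.
\]
In particular, if $k=1$ and $3q<T$, then $F$ embeds into $E$.
\end{lem}

\begin{proof}
The sheaf $F$ is saturated in the reflexive sheaf $V$, so it is reflexive. Twist by $-\mu$, so that $E$ and $\omega^{\oplus k}$ are semistable of slopes $0$ and $-T$. Bounding the degrees of the kernel and of the image of $F\to E$ gives the first inequality.

Let $r_i$ be the ranks and $x_1>x_2>\dots$ the slopes of the Harder--Narasimhan factors of $V$. There are at most four factors, and all $x_i$ are at least $-T$. We have $\sum r_ix_i=-kT$, and so $\sum r_i(x_i+T)=2T$. Applying Theorem \ref{thm:bogomolov} to each factor gives
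\[
\sum r_ix_i^2\geq2d(V)-4\gamma=kT^2-2n-4\gamma.
\]
Hence
\[
2Tx_1\geq\sum r_ix_i(x_i+T)\geq-2n-4\gamma=-2Tq.
\]
This is the second inequality. The last assertion follows from $\rk F\leq3$.
\end{proof}

When $F$ has rank one, we will use the Bogomolov inequality a second time.

\begin{lem}\label{lem:rankone}
Consider a sequence \eqref{eq:line} with $H^2(M)=0$, and put $\ell=\deg N-\kappa=b-\kappa/2$. Assume $\ell>0$ and $\ell^2>4\delta+\gamma$. Then every $e\in\Ext^1(E,\omega)$ is killed in degree less than $\ell/2$.
\end{lem}

\begin{proof}
Let $V$ be the extension defined by $e$. Since $\Ext^1(M,\omega)=H^2(M)^\vee=0$, we can lift $M$ to $V$. The quotient $W=V/M$ is an extension of $\II_Z\otimes N$ by $\omega$. It is torsion-free with $\Delta(W)=4\delta-\ell^2<-\gamma$. Therefore it contains a rank one subsheaf $W'$ with
\[
\mu(W')>\mu(W)=\deg N-\frac\ell2>\kappa.
\]
The map $W'\to\II_Z\otimes N$ is then non-zero, hence injective. So the preimage $F\subset V$ of $W'$ embeds into $E$, and $e$ restricts to zero on it. Since $2(\mu-\mu(F))=\deg N-\mu(W')<\ell/2$, Lemma \ref{lem:determinant} applies.
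\end{proof}

\section{Projective space, the quadric, and abelian threefolds}

\subsection{The sharp inequality}

\begin{thm}\label{thm:sharp}
Let $X$ be $\P^3$, a smooth quadric threefold, or an abelian threefold of Picard rank one. Every rank two reflexive sheaf $E$ with $c_1(E)\geq K_X$ satisfies $h^0(E)\geq\chi_0(E)$.
\end{thm}

In these three cases the pair $(\kappa,\sigma)$ is $(-4,-\frac13)$, $(-3,-\frac1{12})$, and $(0,0)$. We use only the following properties.
\begin{enumerate}[(a)]
\item We have $\kappa\leq0$ and $\sigma\leq0$. Moreover $\gamma=0$, since $T_X$ is globally generated.
\item A line bundle of degree greater than $\kappa/2$ has no $H^2$.
\item If a line bundle $N$ has $\chi(N)>0$, then $\deg N\geq0$ and $\deg N>\kappa/2$.
\end{enumerate}

\begin{proof}
Let $E$ be a counterexample with minimal $u\geq0$. By \eqref{eq:RR} we have $u>0$ and $z>0$, and by \eqref{eq:h2} there is a non-zero class $e\in\Ext^1(E,\omega)$. It suffices to show that $e$ is killed in admissible degree, because Lemma \ref{lem:reduction} then produces a smaller counterexample.

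\emph{Step 1.} Suppose that $E$ is semistable. We have $T\geq u$ and $3Tq=3n\leq u^2-3z$. Hence
\begin{equation}\label{eq:zq}
0<3z\leq u(u-3q),
\end{equation}
and in particular $3q<u\leq T$. Apply Lemma \ref{lem:destabilize} to the extension defined by $e$. We obtain a reflexive subsheaf $F\subset E$ with $\mu-\mu(F)\leq q$ on which $e$ vanishes. If $F$ has rank two, then $e$ is killed in degree at most $2q$ by Lemma \ref{lem:determinant}. This number is admissible, since $2q<u$ and
\[
2(2u-2q)\left(u-\frac{3\kappa}{4}-2q\right)\geq4(u-q)(u-2q)\geq4u(u-3q)\geq3z.
\]
If $F$ has rank one, let $M$ be its saturation.

If instead $E$ is not semistable, let $M$ be its maximal destabilizing subsheaf. We may thus assume that there is a sequence \eqref{eq:line} such that either $x<0$, or $E$ is semistable and $0\leq x\leq q$. In both cases $x<u/3$, so $a>0$ and $b<4u/3$.

\emph{Step 2.} By (b) we have $H^2(M)=0$, and so $h^0(E)\geq h^0(M)\geq P(a)$. As $E$ is a counterexample, \eqref{eq:lineRR} gives $P(b)>H^3u\delta\geq0$. By (c) this implies $b>0$ and $b\geq-\kappa/2$. It also implies
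\[
\delta<\frac{b^3}{6u}<\frac{2b^2}{9}<\frac{\ell^2}{4},\qquad\text{where }\ell=b-\frac\kappa2.
\]
By Lemma \ref{lem:rankone} the class $e$ is killed in degree less than $s_0=\ell/2$.

It remains to check that $s_0$ is admissible. Using $a+b=2u$, we find
\[
2u-s_0=a+\frac b2+\frac\kappa4>0,\qquad 2\left(u-\frac{3\kappa}{4}-s_0\right)=a-\kappa>0.
\]
The product of these two numbers is
\[
a\left(a+\frac b2\right)-\kappa\left(\frac{3a}{4}+\frac b2+\frac\kappa4\right)\geq a\left(a+\frac b2\right)\geq\max\{a^2,\ ua\}.
\]
If $x<0$, then $0<b<a$, and \eqref{eq:lineRR} gives $3z\leq a^2$. If $0\leq x\leq q$, then \eqref{eq:zq} gives $3z\leq u(u-3x)\leq ua$. Hence $s_0$ is admissible.
\end{proof}

\begin{cor}\label{cor:hartshorne}
A rank two reflexive sheaf $E$ on $\P^3$ with $c_1\geq-4$ satisfies
\[
h^0(E)\geq\frac{(c_1+4)(c_1^2+2c_1+3-3c_2)}{6}.
\]
In particular, Theorem \ref{thm:hartshorne} holds in every characteristic.
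\end{cor}

\begin{proof}
The right hand side is $uz$, where $u=c_1/2+2$ and $3z=u^2-1-3(c_2-c_1^2/4)$. Now let $E$ and $t$ be as in Theorem \ref{thm:hartshorne}. If $c_1=0$, then $E(t)$ has $u=t+2$ and $3z=u^2-1-3c_2$. If $c_1=-1$, it has $u=t+\frac32$ and $3z=u^2-\frac14-3c_2$. In both cases the hypothesis on $t$ gives $u>0$ and $z>0$.
\end{proof}

\subsection{Bounding the speciality of space curves}\label{subsec:curves}

In this subsection $X=\P^3$. We first extend a vanishing theorem of \cite{Har87} to all characteristics.

\begin{prop}\label{prop:vanishing}
Let $E$ be a rank two reflexive sheaf with $c_1\geq0$ and $H^0(E)=0$. If $3c_2<c_1^2+3c_1+11$, then $H^2(E)=0$.
\end{prop}

\begin{proof}
The sheaf $E$ is stable, $T=\mu+4\geq4$, and the hypothesis reads $3n<(T-1)^2+2$. For $T\geq4$ the right hand side is at most $T^2$ and at most $3T(T-3)$. Hence $3q<T$ and $q<\mu+1$.

Suppose that $0\neq e\in\Ext^1(E,\omega)$. Lemma \ref{lem:destabilize} gives a reflexive subsheaf of $E$ of slope at least $\mu-q>-1$ on which $e$ vanishes. It is not a line bundle, because $H^0(E)=0$. By Lemma \ref{lem:determinant} the class $e$ is killed in degree at most $2q$. Let $F$ and $s$ be as in Lemma \ref{lem:reduction}, with $1\leq s\leq2q<T$. Then $u(F)\geq u-q>0$, and
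\[
3z(F)\geq3z+2s(T+1-s)\geq3z+2T=(T-1)^2+2-3n>0.
\]
By Theorem \ref{thm:sharp} the sheaf $F\subset E$ has a non-zero section, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
By duality $\omega_Y(-f)$ has a non-zero section. As $Y$ is integral, it generates this sheaf outside a finite set. The Serre correspondence (\cite[Theorem 4.1]{Har80}) yields a rank two reflexive sheaf $E$ and a sequence
\[
0\to\OO(k-f-5)\to E\to\II_Y(k-1)\to0.
\]
We have $H^0(E)=0$, $c_1=2k-f-6\geq-1$, and $c_2=d+(k-1)(k-f-5)$. Corollary \ref{cor:hartshorne} gives $3c_2\geq c_1^2+2c_1+3$, which is the first claim.

The additional hypotheses say that $c_1\geq0$ and $3c_2<c_1^2+3c_1+11$. By Proposition \ref{prop:vanishing} they imply $\chi(E)\leq0$. Therefore
\[
\binom{k+2}{3}-d(k-1)-1+g=\chi(\II_Y(k-1))\leq-\chi(\OO(k-f-5))=\binom{f-k+4}{3}.\qedhere
\]
\end{proof}

\section{Arbitrary threefolds of Picard rank one}

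\subsection{The inequality up to a constant}

\begin{thm}\label{thm:general}
On any smooth projective threefold $X$ of Picard rank one, the difference $\chi_0(E)-h^0(E)$ is bounded above on the set of rank two reflexive sheaves with $c_1(E)\geq K_X$.
\end{thm}

We argue by contradiction, in a series of lemmas. For each integer $i\geq1$ choose a sheaf $E_i$ with $u\geq0$ and $\chi_0(E_i)-h^0(E_i)\geq i$, and with $u$ minimal subject to these conditions. We write $E=E_i$. All limits are taken as $i\to\infty$, and implied constants depend only on $X$.

\begin{lem}\label{lem:minimal}
We have $z>0$, $\dim\Ext^1(E,\omega)\geq i$, and $u\to\infty$. No non-zero class in $\Ext^1(E,\omega)$ is killed in admissible degree.
\end{lem}

\begin{proof}
The first two claims follow from \eqref{eq:RR} and \eqref{eq:h2}. The last one follows from Lemma \ref{lem:reduction} and minimality. To prove $u\to\infty$, we show that $\chi_0-h^0$ is bounded above on sheaves with $0\leq u\leq u_0$, for any $u_0$. For semistable sheaves this follows from \eqref{eq:RR} and $n\geq-\gamma/4$. Otherwise there is a sequence \eqref{eq:line} with $x<0$, and \eqref{eq:lineRR} gives
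\[
\chi_0(E)-h^0(E)\leq\chi(M)-h^0(M)+P(b).
\]
This is bounded above, since $b<u_0$.
\end{proof}

If $E$ is semistable and $i$ is large, then $z>0$ and $T=u+O(1)$ imply
\begin{equation}\label{eq:asymptotic}
0\leq q\leq\frac u3+O(1),\qquad 3z=u(u-3q)+O(u).
\end{equation}

\begin{lem}\label{lem:linebundle}
If $i$ is large and $E$ is semistable, then $E$ contains a line bundle of degree at least $\mu-q$.
\end{lem}

\begin{proof}
By \eqref{eq:asymptotic} there is a constant $c_0\geq0$ with $3q-T\leq c_0$, and we have $2q<T$ for large $i$. For $s=2q+3c_0$ we compute
\[
2(2u-s)\left(u-\frac{3\kappa}{4}-s\right)-3z=3u^2-9uq+8q^2+O(u)\geq\frac{15}{32}u^2+O(u).
\]
Moreover $s\leq2u/3+O(1)$. So $s$ is admissible for large $i$, and Lemma \ref{lem:minimal} shows:
\begin{equation}\label{eq:notorsion}
\text{no non-zero class in $\Ext^1(E,\omega)$ is killed in degree at most $2q+3c_0$.}
\end{equation}

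Assume that $E$ contains no line bundle as in the statement. We will bound $\dim\Ext^1(E,\omega)$ independently of $i$, contradicting Lemma \ref{lem:minimal}. Fix a non-zero class $e_1$. We claim that every $e\in\Ext^1(E,\omega)$ satisfies a relation
\begin{equation}\label{eq:relation}
\alpha e=\beta e_1,
\end{equation}
where $\alpha\neq0$ and $\beta$ are sections of a line bundle of degree at most $c_0$.

Let $0\to\omega^{\oplus2}\to V\to E\to0$ be the extension defined by $(e_1,e)$, and let $F\subset V$ be as in Lemma \ref{lem:destabilize}. Let $K$ and $F'$ be the kernel and the image of $F\to E$. Suppose $K=0$. By our assumption $F$ is not a line bundle, so it has rank two. Then Lemma \ref{lem:determinant} shows that $e_1$ is killed in degree at most $2q$, against \eqref{eq:notorsion}. Thus $K\neq0$. Since $2q<T$, Lemma \ref{lem:destabilize} gives $\rk K<\rk F'$. So $K$ has rank one and $F'$ has rank two.

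The sheaf $K$ is saturated in $\omega^{\oplus2}$, hence invertible. Its inclusion is given by two sections $f_1,f_2$ of $A=\omega\otimes K^{-1}$, not both zero. Put $j=\deg A$ and $s'=2(\mu-\mu(F'))$. Then
\[
T+j+s'=3(\mu-\mu(F))\leq3q,
\]
so $j+s'\leq c_0$. The map $(f_2,-f_1)\colon\omega^{\oplus2}\to\omega\otimes A$ vanishes on $K$. Hence the push-out of $V$ along it splits over $F'=F/K$. In other words, $f_2e_1-f_1e$ restricts to zero on $F'$. By Lemma \ref{lem:determinant} there is a non-zero section $g$ of degree $s'$ with $gf_1e=gf_2e_1$. If $f_1$ were zero, then $gf_2$ would kill $e_1$, against \eqref{eq:notorsion}. This proves the claim.

We associate to $e$ the rational function $\rho(e)=\beta/\alpha$. Two relations \eqref{eq:relation} for the same $e$ give $(\alpha'\beta-\alpha\beta')e_1=0$, so $\rho$ is well defined by \eqref{eq:notorsion}. Relations for $e$, $e'$ and $e+e'$ give
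\[
(\alpha\alpha'\beta''-\alpha'\alpha''\beta-\alpha\alpha''\beta')e_1=0.
\]
The coefficient has degree at most $3c_0$, so it vanishes. Therefore $\rho$ is linear. It is injective, again by \eqref{eq:notorsion}.

The image of $\rho$ is a finite-dimensional space of rational functions, each with a polar divisor of degree at most $c_0$. Since the base field is infinite, the polar divisor $D$ of a general member contains those of all members. Hence $\dim\Ext^1(E,\omega)\leq h^0(\OO_X(D))$, which is bounded in terms of $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:linebundle}, for large $i$ there is a sequence \eqref{eq:line} such that either $x<0$, or $E$ is semistable and $0\leq x\leq q$. In both cases
\[
a\geq\frac{2u}{3}+O(1),\qquad b\leq\frac{4u}{3}+O(1).
\]
In particular $M$ has no higher cohomology for large $i$, and $h^0(E)\geq P(a)$. From \eqref{eq:lineRR} we get $P(b)-H^3u\delta\geq i$. It follows that $b\to\infty$, and that
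\[
\delta\leq\frac{b^3+3\sigma b}{6u}\leq\frac29b^2+O(b).
\]
Since $\frac29<\frac14$, Lemma \ref{lem:rankone} applies for large $i$. Every class in $\Ext^1(E,\omega)$ is thus killed in degree less than $s_0=b/2-\kappa/4$.

We check that $s_0$ is admissible. We have $0<a<2u$ and $u-s_0=a/2+O(1)\to\infty$. This gives the first two conditions, and
\[
2(2u-s_0)\left(u-\frac{3\kappa}{4}-s_0\right)=a\left(a+\frac b2\right)+O(u).
\]
If $x<0$, then $a>u>b$ and $3z\leq a^2+O(1)$ by \eqref{eq:lineRR}. So the displayed quantity exceeds $3z$ by at least $ub/2+O(u)$. If $0\leq x\leq q$, then $3z\leq ua+O(u)$ by \eqref{eq:asymptotic}, and the excess is at least $a^2/2+O(u)$. Both are positive for large $i$. Hence $s_0$ is admissible, contradicting Lemma \ref{lem:minimal}.
\end{proof}

\begin{cor}\label{cor:general}
Let $C\geq0$ be an upper bound as in Theorem \ref{thm:general}. If $E$ is a rank two reflexive sheaf with $\chi_0(E)>0$ and $c_1(E)>K_X+24CH$, then $H^0(E)\neq0$.
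\end{cor}

\begin{proof}
We have $u>12C\geq0$, and hence $z>0$. The number
\[
12H^3z=(2u)^2H^3+(2c_2(X)-K_X^2)\cdot H-3\bigl(4c_2(E)-c_1(E)^2\bigr)\cdot H
\]
is an integer. Therefore $\chi_0(E)\geq u/12>C$.
\end{proof}

\subsection{Two examples}\label{subsec:examples}

The inequality does not extend to rank three. For $m\geq3$, choose four forms of degree $m$ without common zero on $\P^3$, and define a bundle $E$ by
\[
0\to\OO(-m-1)\to\OO(-1)^{\oplus4}\to E\to0.
\]
Then $c_1(E)=m-3\geq0$ and $h^0(E)=0$, while $\chi(E)=\binom m3$.

Nor does it extend to higher Picard rank. On $\P^1\times\P^1\times\P^1$, for $m\geq1$, the bundle
\[
E=\OO(-1,m+2,m+2)\oplus\OO(m+1,-2,-2)
\]
has determinant $\OO(m,m,m)$ and no non-zero sections, while $\chi(E)=m+2$.

\begin{thebibliography}{BVV10}

\bibitem[BVV10]{BVV10} E.~Ballico, P.~Valabrega, and M.~Valenzano, \emph{Non-vanishing theorems for rank two vector bundles on threefolds}, arXiv:1005.2080.

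\bibitem[Bog78]{Bog78} F.~A. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{42} (1978), 1227--1287.

\bibitem[Ein80]{Ein80} L.~Ein, \emph{Stable vector bundles on projective spaces in char $p>0$}, Math. Ann. \textbf{254} (1980), 53--72.

\bibitem[Fuj83]{Fuj83} T.~Fujita, \emph{Vanishing theorems for semipositive line bundles}, Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983, 519--528.

\bibitem[Har78]{Har78} R.~Hartshorne, \emph{Stable vector bundles of rank $2$ on $\P^3$}, Math. Ann. \textbf{238} (1978), 229--280.

\bibitem[Har80]{Har80} R.~Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. \textbf{254} (1980), 121--176.

\bibitem[Har82]{Har82} R.~Hartshorne, \emph{Stable reflexive sheaves II}, Invent. Math. \textbf{66} (1982), 165--190.

\bibitem[Har87]{Har87} R.~Hartshorne, \emph{On the classification of algebraic space curves II}, Algebraic geometry (Bowdoin, 1985), Proc. Sympos. Pure Math. 46, Amer. Math. Soc., 1987, 145--164.

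\bibitem[HH82]{HH82} R.~Hartshorne and A.~Hirschowitz, \emph{Cohomology of a general instanton bundle}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 365--390.

\bibitem[Lan04]{Lan04} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. (2) \textbf{159} (2004), 251--276.

\bibitem[MS20]{MS20} E.~Macr\`i and B.~Schmidt, \emph{Derived categories and the genus of space curves}, Algebr. Geom. \textbf{7} (2020), 153--191, arXiv:1801.02709.

\bibitem[Rei88]{Rei88} I.~Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. (2) \textbf{127} (1988), 309--316.

\bibitem[Ver05]{Ver05} P.~Vermeire, \emph{The cohomology of reflexive sheaves on smooth projective 3-folds}, arXiv:math/0504467.

\end{thebibliography}

\end{document}
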